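\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Adip}{A_{\rm dip}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Shaken and Deformed Arrays]{Effective Conductivity of Randomly Shaken and Deformed Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-phase composites obtained by independently perturbing the inclusions of a periodic or stationary array. We prove that isotropic random displacements increase the effective conductivity if the inclusions conduct better than the host, and decrease it otherwise. This holds for every shape, concentration and contrast, in every dimension $d\ge2$. If sizes and shapes are also random and isotropic, then equal balls are the unique minimizer for good conductors. For poor conductors the corresponding statement is true in the plane and false for all $d\ge3$.
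\end{abstract}

\maketitle

\section{Introduction}

Periodic arrays of identical inclusions have served as models of composites since Rayleigh. In a real material the inclusions are neither identical nor exactly in place, and one would like to know in which direction this changes the effective conductivity. The standard model for this question is the {\it shaken} array, in which each inclusion is moved from its lattice site by an independent random vector, without creating overlaps. Shaking is expected to increase the conductivity when the inclusions conduct better than the host. Monotonicity in the coefficients does not decide this, since a displacement raises the local conductivity in one place and lowers it in another.

The extremality of periodic arrays goes back to work of Kozlov \cite{Ko} on dilute composites. Berlyand and Mityushev \cite{BM1} expanded the conductivity of a shaken planar array of disks in powers of the concentration, and deduced from the coefficients that the periodic array is an extremum within their class. Near close packing, irregular arrays have been studied by network approximations \cite{BK}; see \cite{GMNS,SSZT} for further asymptotic and numerical work. For the related question of unequal sizes, simulations show an increase \cite{SP}, while both signs can occur if sizes and positions are suitably combined \cite{BM2}. We know of no earlier argument which covers all concentrations, contrasts and amplitudes.

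Here we settle the shaking problem for rotation invariant displacements, with no small parameter. The whole conductivity matrix is monotone in the amplitude of the shaking. The inclusions may have any shape, and the lattice may be replaced by any stationary arrangement of centers. For displacements which are not rotation invariant our results are restricted to small amplitudes.

We then let the size and shape of each inclusion be random as well. For good conductors, every independent isotropic disorder gives a strictly larger conductivity than equal balls of the same mean volume, and we bound the gain explicitly. For poor conductors the answer depends on the dimension. Equal balls are extremal if $d=2$, and in all dimensions if only positions and radii vary. Among general shapes they are never extremal if $d\ge3$.

Our method is to reduce the Hashin--Shtrikman principle \cite{HS} to an inequality for a single inclusion. Several ingredients have precedents. Disjoint security cells were used in \cite{KRM}. Decoupling cells by Neumann conditions, so that a symmetric one-cell problem identifies an extremal configuration, is the method of \cite{BLS,NS} for Schr\"odinger operators with displaced potentials. Newton's theorem enters Hashin--Shtrikman estimates with piecewise constant polarizations in \cite{PW}, and the subharmonicity behind Section~\ref{sec:shaking} is that of Earnshaw's theorem for dielectrics \cite{Br}. To compare with the {\it exact} conductivity of the unperturbed array, we use random trial fields which reproduce, on average, all of its multipole moments.

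Section~\ref{sec:results} describes the model and states the theorems. The reduction to one inclusion is carried out in Section~\ref{sec:comparison}. It is applied to displacements in Section~\ref{sec:shaking} and to random shapes in Section~\ref{sec:balls}. In Section~\ref{sec:remarks} we comment on the hypotheses and on what remains open.

\section{Model and Results}\label{sec:results}

\subsection{Basics}

Let $d\ge2$ and let $X$ be a non-empty stationary ergodic point process in $\R^d$. The main example is a lattice, translated by a vector which is uniformly distributed in a period cell. We fix a bounded connected open set $U$ and assume throughout:

\begin{quote}
($\mathbf{H1}$) Almost surely, the cells $x+U$, $x\in X$, are pairwise disjoint.
\end{quote}

Let $D\subset U$ be a random set, meaning that its indicator $\chi_D$ is a random element of $L^1(U)$. Take independent copies $D_x$ of $D$, independent of $X$, and let $\chi$ be the indicator of $\bigcup_{x\in X}(x+D_x)$. The host has conductivity $1$ and the inclusions have conductivity $\sigma\in(0,\infty)$, where always $\sigma\ne1$. With $a=1+(\sigma-1)\chi$, the effective conductivity $A[D]$ is the symmetric matrix defined by
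\begin{equation}\label{eq:A}
\xi\cdot A[D]\xi=\min_v\E\big(a|\xi+v|^2\big),\qquad \xi\in\R^d.
\end{equation}
Here $v$ runs over the stationary, square integrable, curl-free fields of mean zero, see \cite{GP,JKO}. For $\sigma=0$ and $\sigma=\infty$ we define the quadratic form (\ref{eq:A}) as a monotone limit; it may take the value $+\infty$. To treat good and poor conductors together, set
\[
s=\operatorname{sgn}(\sigma-1),\qquad \lambda=|\sigma-1|^{-1}.
\]
Inequalities between matrices or operators are meant in the sense of forms. A random vector or set is called {\it isotropic} if its law is invariant under rotations about the origin.

\subsection{Shaking Increases the Conductivity}

Let $K$ be a compact connected set of positive measure, and let $U=\{y:\operatorname{dist}(y,K)<t_0\}$. For strict inequalities we will use:

\begin{quote}
($\mathbf{H2}$) Almost surely, $\R^d\setminus(X+K)$ is connected.
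\end{quote}

\begin{theorem}\label{thm:shake}
Let $\omega$ be an isotropic random vector with $|\omega|\le1$, and let $0\le\sigma\le\infty$. Then $sA[K+t\omega]$ is a non-decreasing function of $t\in[0,t_0)$.

If in addition $(\mathbf{H2})$ holds, $0<\sigma<\infty$ and $\mathbb P(\omega\ne0)>0$, then $s(A[K+t\omega]-A[K])$ is positive definite for all $t\in(0,t_0)$.
\end{theorem}

For small displacements isotropy can be relaxed, and for symmetric arrays it can be dropped. We write $\Var\omega=\E|\omega-\E\omega|^2$.

\begin{theorem}\label{thm:small}
Assume $(\mathbf{H2})$ and $0<\sigma<\infty$. There are $c,t_1>0$ such that the following holds for every random vector $\omega$ with $|\omega|\le t_1$.

(a) If the covariance matrix of $\omega$ is a multiple of $I$, then
\[
s(A[K+\omega]-A[K])\ge c\,(\Var\omega)I.
\]

(b) If $K$ and the law of $X$ are invariant under a subgroup of $O(d)$ which acts irreducibly on $\R^d$, then, whatever the covariance of $\omega$,
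\[
s\tr(A[K+\omega]-A[K])\ge c\Var\omega.
\]
\end{theorem}

Part (b) applies, for example, to balls on cubic lattices and to disks on the hexagonal lattice.

\subsection{Equal Balls Are Extremal}

Now let $U=B_R$, the open ball of radius $R$ about $0$. Fix $0<r<R$ and set $B=B_r$. For a random set $D\subset B_R$ with $\E|D|=|B|$ we measure the disorder by the relative excess of the moment of inertia,
\[
\varepsilon=\frac{\E\int_D|y|^2\,dy}{\int_B|y|^2\,dy}-1.
\]
We have $\varepsilon\ge0$, with equality only if almost surely $D=B$ up to a null set; see (\ref{eq:mu}).

Let $\Adip$ be the dipole approximation of $A[B]$, which is obtained by admitting in the Hashin--Shtrikman principle only polarizations that are constant on each ball (Section~\ref{sec:dipole}). For cubic and hexagonal lattices with volume fraction $\phi$ it is given by the Clausius--Mossotti formula
\begin{equation}\label{eq:CM}
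\Adip=\Big(1+\frac{d\phi(\sigma-1)}{d+(1-\phi)(\sigma-1)}\Big)I.
\end{equation}

\begin{theorem}\label{thm:balls}
Let $D\subset B_R$ be an isotropic random set with $\E|D|=|B|$, and let $0\le\sigma\le\infty$. Suppose that
\begin{itemize}
\item[(i)] $\sigma>1$, or
\item[(ii)] $d=2$, or
\item[(iii)] $D$ is a ball with random center and radius.
\end{itemize}
Then
\begin{equation}\label{eq:main}
s\big(A[D]-A[B]\big)\ \ge\ \frac{2}{d+2}\,\frac{\varepsilon}{2+\varepsilon}\ s\big(A[B]-\Adip\big),
\end{equation}
and the matrix $s(A[B]-\Adip)$ is positive definite.
\end{theorem}

No other case can be added to this list when $0<\sigma<\infty$.

\begin{theorem}\label{thm:counter}
Let $d\ge3$ and $0<\sigma<1$. For every $X$, every $r<R$ and every $\xi\ne0$ there is an isotropic random set $D\subset B_R$ with $|D|=|B|$ and
\[
\xi\cdot A[D]\xi>\xi\cdot A[B]\xi.
\]
\end{theorem}

\section{A Comparison Principle}\label{sec:comparison}

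In this section $0<\sigma<\infty$. We compare two random sets $D^*,D\subset U$, coupled in some way. Attach independent copies $(D_x^*,D_x)$ of the pair to the points of $X$. The marked process is again stationary and ergodic. We write $A^*=A[D^*]$ and $A=A[D]$, and let $\cG$ be the $\sigma$-algebra generated by $X$ and all $D_x^*$.

\subsection{The Variational Principle}

Let $\cS$ be the Hilbert space of stationary vector fields, with $\bra p,q\ket=\E\,p(0)\cdot q(0)$. Translations act unitarily on $\cS$. In their spectral representation, let $P$ be multiplication by $\zeta\otimes\zeta/|\zeta|^2$ at frequencies $\zeta\ne0$, and by $0$ at $\zeta=0$. Then $P$ is the orthogonal projection onto the fields $v$ in (\ref{eq:A}), and its kernel consists of the divergence-free fields.

Conditional expectation on a translation invariant $\sigma$-algebra, such as $\cG$, commutes with translations and hence with $P$. In particular, the additional marks do not change the value of (\ref{eq:A}).

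Fix $\xi\in\R^d$, set $\kappa=\max(\sigma,1/\sigma)-1$, and define
\[
F(p)=2\bra p,\xi\ket-\lambda\|p\|^2-s\|Pp\|^2.
\]
The operator $Q=\lambda+s\chi P\chi$ on $\chi\cS$ satisfies $Q\ge1/\kappa$. The Hashin--Shtrikman principle states that
\begin{equation}\label{eq:HS}
s(\xi\cdot A\xi-|\xi|^2)=\max_{p\in\chi\cS}F(p).
\end{equation}
Indeed, the maximizer is $p=Q^{-1}\chi\xi$ and the maximum is $\bra p,\xi\ket$. The field $e=\xi-sPp$ satisfies $\chi e=\lambda p$, so $ae=e+sp=\xi+s(1-P)p$ is divergence-free. Thus $e-\xi$ is the minimizer in (\ref{eq:A}), and $\xi\cdot A\xi=\bra\xi,ae\ket=|\xi|^2+s\bra p,\xi\ket$.

\subsection{Single-site Operators}

Let $\Gamma$ be the projection onto gradients in $L^2(\R^d;\R^d)$, which is the Fourier multiplier $\zeta\otimes\zeta/|\zeta|^2$. Fields on subsets of $\R^d$ are extended by zero. In $L^2(U;\R^d)$, let $\Gamma^N$ and $\Gamma^0$ be the orthogonal projections onto all gradients and onto $\nabla H_0^1(U)$, respectively. By Weyl's lemma, $\Pi=\Gamma^N-\Gamma^0$ is the projection onto the space $\cH$ of square integrable gradients of harmonic functions on $U$.

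For one inclusion $D$ in an applied field $E$, the analogue of $F$ is
\[
J(p;E)=2\bra p,E\ket-\lambda\|p\|^2-s\|\Gamma p\|^2.
\]
Its maximizer in $L^2(D;\R^d)$ is $W_DE$, where
\[
W_D=\chi_D(\lambda+s\chi_D\Gamma\chi_D)^{-1}\chi_D,\qquad (\lambda+1)^{-1}\chi_D\le W_D\le\kappa.
\]
This operator depends strongly continuously on $\chi_D\in L^1(U)$. We define $T_D=\Pi W_D|_{\cH}$. On a ball, its matrix elements between gradients of harmonic polynomials are, up to the sign $s$, the generalized polarization tensors of $D$ \cite{AK}. For $g,E\in\cH$,
\begin{equation}\label{eq:J}
J(W_Dg;E)=2\bra T_Dg,E\ket-\bra g,T_Dg\ket.
\end{equation}
In particular, the maximum of $J(\,\cdot\,;E)$ on $L^2(D;\R^d)$ is $\bra E,T_DE\ket$.

\subsection{The Interaction Operator}

For numbers $c_x$, $x\in X$, which are a function of the marked process seen from $x$, write $\M c_x=\E\sum_{x\in X\cap[0,1)^d}c_x$. Let $\cS_U\subset\cS$ consist of the fields which vanish outside $X+U$. By $(\mathbf{H1})$ they have the form $q=\sum_xq_x(\cdot-x)$ with $q_x\in L^2(U;\R^d)$, and Campbell's formula gives
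\[
\bra q,v\ket=\M\bra q_x,v(\cdot+x)\ket\quad(v\in\cS),\qquad \|q\|^2=\M\|q_x\|^2.
\]
We let $\Gamma^N$, $\Gamma^0$ and $\Pi$ act on $\cS_U$ cell by cell. Define a self-adjoint operator $Z$ on $\cS_U$ by
\[
(Zq)_x=\chi_U\big(\Gamma q_x-(Pq)(\cdot+x)\big).
\]
Then $\bra q,Zq\ket=\M\|\Gamma q_x\|^2-\|Pq\|^2$, and therefore
\begin{equation}\label{eq:FZ}
F(p)=\M J(p_x;\xi)+s\bra p,Zp\ket,\qquad p\in\cS_U.
\end{equation}

\begin{lemma}\label{lem:Z}
(a) $-\Pi\le Z\le\Pi$. Consequently $Z=\Pi Z\Pi$ and $\|Z\|\le1$.

(b) Let $q\in\cS_U$ and $\bar q=\E(q|\cG)$. If the $q_x$ are conditionally independent given $\cG$, then $\bra q,Zq\ket=\bra\bar q,Z\bar q\ket$.
\end{lemma}

\begin{proof}
(a) The field $Pq$ is a gradient in each cell. Hence $\|Pq\|^2=\bra\Gamma^Nq,Pq\ket$, which gives $\|Pq\|\le\|\Gamma^Nq\|$. The field $\Gamma^0q$ is curl-free on $\R^d$ and has mean zero. Hence $\|\Gamma^0q\|^2=\bra\Gamma^0q,Pq\ket$, which gives $\|\Gamma^0q\|\le\|Pq\|$. In the same way $\|\Gamma^0q_x\|\le\|\Gamma q_x\|\le\|\Gamma^Nq_x\|$. Thus $\|Pq\|^2$ and $\M\|\Gamma q_x\|^2$ both lie in an interval of length $\|\Gamma^Nq\|^2-\|\Gamma^0q\|^2=\|\Pi q\|^2$.

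If $\Pi q=0$, then the non-negative form of $\Pi+Z$ vanishes at $q$, so that $Zq=0$. This proves $Z=\Pi Z\Pi$.

(b) Let $f=q-\bar q$. Since $Z$ commutes with $\E(\cdot|\cG)$, we have $\bra f,Z\bar q\ket=0$. Given $\cG$, the $f_x$ are independent and centered. So pairs of different cells do not contribute to the covariance of $f$, and the components of $f$ satisfy
\[
\E f^i(0)f^j(y)=\M\int f^i_x(z)f^j_x(z+y)\,dz.
\]
The spectral measure of $f$ therefore has the density $\M\,\overline{\hat f^i_x}\hat f^j_x$, where we use the unitary Fourier transform. As $P$ and $\Gamma$ have the same multiplier, $\|Pf\|^2=\M\|\Gamma f_x\|^2$. This means $\bra f,Zf\ket=0$.
\end{proof}

\subsection{Reduction to One Inclusion}

Let $p^*$ be the maximizer in (\ref{eq:HS}) for the sets $D_x^*$. It is $\cG$-measurable. The {\it local field} at $x$ is
\[
E_x=\xi+s(Zp^*)_x,
\]
and it belongs to $\cH$ by Lemma~\ref{lem:Z}(a). Write $T_x=T_{D_x}$, $T_x^*=T_{D_x^*}$ and $\bar T_x=\E(T_x|\cG)$, the expectation being taken weakly. The Euler--Lagrange equation of (\ref{eq:FZ}) says that $p_x^*=W_{D_x^*}E_x$. In particular $\Pi p_x^*=T_x^*E_x$.

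\begin{proposition}\label{prop:comp}
(a) For every $\cG$-measurable $g\in\Pi\cS_U$ we have $s\,\xi\cdot(A-A^*)\xi\ge\M\Phi_x$, where
\[
\Phi_x=2\bra\bar T_xg_x,E_x\ket-\bra g_x,\bar T_xg_x\ket-\bra E_x,T_x^*E_x\ket-\|\bar T_xg_x-T_x^*E_x\|^2.
\]

(b) If $\E(T_D|D^*)\ge T_{D^*}$ almost surely, then $s(A-A^*)\ge0$.

(c) In the opposite direction,
\[
s\,\xi\cdot(A-A^*)\xi\le\M\bra E_x,(\bar T_x-T_x^*)E_x\ket+(1+\kappa)\,\M\|(T_x-T_x^*)E_x\|^2.
\]
\end{proposition}

\begin{proof}
For $p\in\cS_U$ and $q=p-p^*$, expanding the last term of (\ref{eq:FZ}) gives
\begin{equation}\label{eq:diff}
F(p)-F(p^*)=\M\big(J(p_x;E_x)-\bra E_x,T_x^*E_x\ket\big)+s\bra q,Zq\ket.
\end{equation}

(a) Use the trial field $p_x=W_{D_x}g_x$ in (\ref{eq:HS}). Given $\cG$, the $q_x$ are independent, and $\Pi\bar q_x=\bar T_xg_x-T_x^*E_x$. By Lemma~\ref{lem:Z}, $s\bra q,Zq\ket\ge-\|\Pi\bar q\|^2$. Insert this and (\ref{eq:J}) into (\ref{eq:diff}).

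(b) We omit the index $x$. Take $g=(1+\bar T)^{-1}(1+T^*)E$ and $v=E-g$. Then $\bar Tg-T^*E=v$, and
\begin{align*}
\Phi&=\bra g,\bar Tg\ket+2\bra T^*E,v\ket+\|v\|^2-\bra E,T^*E\ket\\
&=\bra g,(\bar T-T^*)g\ket+\bra v,(1+T^*)v\ket\ge0.
\end{align*}

(c) Take $p_x=W_{D_x}E_x$, so that $\Pi q_x=(T_x-T_x^*)E_x$. By (\ref{eq:diff}) and Lemma~\ref{lem:Z}(a),
\[
F(p)-F(p^*)\le\M\bra E_x,(\bar T_x-T_x^*)E_x\ket+\|\Pi q\|^2.
\]
On $D_x$ we have $\lambda p_x+s\Gamma p_x=E_x$. Hence the residual $u=\chi\xi-Qp$ equals $s\chi Zq$, and $\max F-F(p)=\bra u,Q^{-1}u\ket\le\kappa\|\Pi q\|^2$.
\end{proof}

All strict inequalities will come from the fact that local fields cannot be uniform.

\begin{lemma}\label{lem:nonuniform}
Let $K\subset U$ be a compact set of positive measure satisfying $(\mathbf{H2})$, and let $p\in\cS_U$ be supported in $X+K$. If almost surely each $(Zp)_x$ is constant on $U$, then $\E p=0$. In particular, if $D^*=K$ and $\xi\ne0$, then with positive probability some $E_x$ is not constant.
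\end{lemma}

\begin{proof}
Let $V=\R^d\setminus(X+K)$ and $G_x=(\Gamma p_x)(\cdot-x)$. The fields $Pp$ and $G_x$ are curl-free and divergence-free, hence real analytic, on $V$ and outside $x+K$, respectively. Their difference is constant on $x+(U\setminus K)$, and so on the connected set $V$. Thus $\nabla G_x=\nabla G_{x'}$ on $V$ for all $x,x'\in X$.

For fixed $y$ and large $|x'|$ we have $|\nabla G_{x'}(y)|\le C\|p_{x'}\|\,|x'|^{-d-1}$. This tends to zero almost surely, because $\sum_{x'}\|p_{x'}\|(1+|x'|)^{-d-1}$ has finite expectation. So $\nabla G_x=0$ on $V$.

The exterior of a large ball is connected and meets $V$. Hence $G_x$ is constant there, and the constant is zero. With $m=\int p_x$, the leading term of $G_x$ at infinity is a non-zero multiple of $|y|^{-d}(m-d(m\cdot y)y/|y|^2)$. Therefore $m=0$, and $\E p=\M\int p_x=0$.

The last claim follows from $\xi\cdot\E p^*=F(p^*)>0$.
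\end{proof}

\section{Random Displacements}\label{sec:shaking}

For $|b|<t_0$ define $S_b:\cH\to L^2(K;\R^d)$ by $S_bE=\chi_KE(\cdot+b)$. By the interior estimates for harmonic functions, $b\mapsto S_b$ is smooth in operator norm. It is also harmonic, since the components of $E$ are. As $\Gamma$ commutes with translations,
\begin{equation}\label{eq:shift}
T_{K+b}=S_b^*W_KS_b.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:small}]
A translation of the whole medium does not change its conductivity. So we may assume $\E\omega=0$ and $|\omega|\le2t_1\le t_0/2$. Take $D^*=K$ and $D=K+\omega$, and set
\[
\psi_\xi(b)=\M\bra E_x,T_{K+b}E_x\ket.
\]
Taylor's formula gives $\|\bar T_x-T_K\|\le C\Var\omega$. Proposition~\ref{prop:comp}(a) with $g_x=E_x$, and Taylor's formula once more, yield
\begin{equation}\label{eq:taylor}
s\,\xi\cdot(A-A^*)\xi\ge\tfrac12\tr\big(\Cov\omega\;\nabla^2\psi_\xi(0)\big)-Ct_1|\xi|^2\Var\omega.
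\end{equation}
Here $C$ does not depend on $t_1$ or on the law of $\omega$. By (\ref{eq:shift}) and harmonicity,
\[
\Delta\psi_\xi(0)=2\sum_{j=1}^d\M\bra\chi_K\partial_jE_x,W_K\chi_K\partial_jE_x\ket\ge\frac{2}{\lambda+1}\,\M\int_K|\nabla E_x|^2.
\]
If the right side vanished, then by analyticity every $E_x$ would be constant on $U$. For $\xi\ne0$ this is excluded by Lemma~\ref{lem:nonuniform}. Thus $\Delta\psi_\xi(0)$ is a positive definite quadratic form in $\xi$.

In case (a) the first term on the right of (\ref{eq:taylor}) equals $(2d)^{-1}\Delta\psi_\xi(0)\Var\omega$, and the claim follows for small $t_1$.

In case (b), let $\psi$ be the sum of the $\psi_\xi$ over an orthonormal basis. For $O$ in the symmetry group we have $\psi_{O\xi}(Ob)=\psi_\xi(b)$, so $\psi$ is invariant. By irreducibility $\nabla^2\psi(0)=d^{-1}\Delta\psi(0)I$. Now sum (\ref{eq:taylor}) over the basis and take $t_1$ small.
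\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shake}]
Monotonicity is preserved in limits, so let $0<\sigma<\infty$. Fix $0\le t<t'<t_0$. Given $\omega$, choose $\omega'$ on the sphere of radius $t'|\omega|$ about $0$ according to harmonic measure seen from $t\omega$, with $\omega'=0$ if $\omega=0$. Then $\omega'$ is isotropic and $|\omega'|=t'|\omega|$, so it has the law of $t'\omega$.

Set $D^*=K+t\omega$ and $D=K+\omega'$. Harmonicity gives $\E(S_{\omega'}|\omega)=S_{t\omega}$. By (\ref{eq:shift}),
\[
\E(T_D|\omega)-T_{D^*}=\E\big((S_{\omega'}-S_{t\omega})^*W_K(S_{\omega'}-S_{t\omega})\,\big|\,\omega\big)\ge0.
\]
Proposition~\ref{prop:comp}(b) now shows that $sA[K+t'\omega]\ge sA[K+t\omega]$.

The strict inequality holds for small $t>0$ by Theorem~\ref{thm:small}(a), and then for all $t>0$ by monotonicity.
\end{proof}

\section{Random Sizes and Shapes}\label{sec:balls}

From now on $U=B_R$ and $D^*=B$. The closed balls $x+\overline B$ are uniformly separated, so that $(\mathbf{H2})$ holds for them. Unless stated otherwise, $0<\sigma<\infty$.

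\subsection{Multipoles}

For $k\ge1$ let $\cY_k$ be the space of harmonic polynomials which are homogeneous of degree $k$, with the inner product of $L^2(S^{d-1})$. Then $\cH=\bigoplus_k\nabla\cY_k$, and we write $E=\sum_kE^{(k)}$ accordingly. The summands are orthogonal on every sphere about $0$. Set
\[
\gamma_k=\frac{k}{2k+d-2},\qquad \alpha_k=\frac1{\lambda+s\gamma_k}.
\]
Note that $1/d=\gamma_1\le\gamma_2\le\dots\le1/2$. For $h\in\cY_k$,
\begin{equation}\label{eq:ball}
\Gamma(\chi_B\nabla h)=\gamma_k\nabla\big(h\min\{1,(r/|y|)^{2k+d-2}\}\big),\qquad W_B\nabla h=\alpha_k\chi_B\nabla h.
\end{equation}
To see this, observe that the potential in the first formula is continuous and is harmonic away from $\partial B$. The identity $k(1-\gamma_k)=(k+d-2)\gamma_k$ shows that $\chi_B\nabla h$ minus the proposed projection has continuous normal component, and hence is divergence-free. The second formula follows from the first.

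For $k=1$ the next lemma is the trace identity behind the Hashin--Shtrikman bounds for polarization tensors \cite{CV,Li}. We need it in every degree.

\begin{lemma}\label{lem:trace}
Let $D$ be bounded and measurable, and let $(h_m)$ be an orthonormal basis of $\cY_k$. Then
\[
\sum_m\|\Gamma(\chi_D\nabla h_m)\|^2\le\gamma_k\sum_m\|\chi_D\nabla h_m\|^2,
\]
with equality if $d=2$.
\end{lemma}

\begin{proof}
By Plancherel's theorem it suffices to compare the two sides at one frequency $\zeta\ne0$. Choose coordinates in which $\zeta$ points along the first axis. In the complexification of $\cY_k$ define
\[
u_j=\sum_m\widehat{\chi_D\partial_jh_m}(\zeta)\,h_m,\qquad 1\le j\le d.
\]
We must show that $\|u_1\|^2\le\gamma_k\sum_j\|u_j\|^2$.

The operators $L_j=y_1\partial_j-y_j\partial_1$, $j\ge2$, are antisymmetric on $\cY_k$. They are among the generators of rotations whose squares add up to the spherical Laplacian. Hence $\sum_{j\ge2}\|L_ju\|^2\le k(k+d-2)\|u\|^2$. For $h\in\cY_k$, harmonicity and Euler's identity give
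\[
\sum_{j\ge2}\partial_jL_jh=-(d-1)\partial_1h-y\cdot\nabla\partial_1h=-(k+d-2)\partial_1h.
\]
Multiply this by $\chi_D$, take Fourier transforms and use antisymmetry. The result is
\[
(k+d-2)u_1=\sum_{j\ge2}L_ju_j.
\]
Pairing with $u_1$ and applying the Cauchy--Schwarz inequality, we get
\[
(k+d-2)\|u_1\|^2\le\sqrt{k(k+d-2)}\,\|u_1\|\Big(\sum_{j\ge2}\|u_j\|^2\Big)^{1/2}.
\]
Thus $(k+d-2)\|u_1\|^2\le k\sum_{j\ge2}\|u_j\|^2$, which is the claim. If $d=2$, then $L_2/k$ is an isometry, so $\|u_1\|=\|u_2\|$, while $\gamma_k=1/2$.
\end{proof}

If $D$ is isotropic, then $T_B$ and $\bar T=\E T_D$ are self-adjoint and commute with rotations. The spaces $\nabla\cY_k$ carry pairwise inequivalent irreducible real representations of $SO(d)$. Hence $T_B$ and $\bar T$ act on $\nabla\cY_k$ as scalars, which we call $\tau_k$ and $\bar\tau_k$. By (\ref{eq:ball}), $\tau_k>0$.

\begin{lemma}\label{lem:tau}
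Under the assumptions of Theorem \ref{thm:balls}, $\bar\tau_1\ge\tau_1$, and $\bar\tau_k\ge(1+\varepsilon/2)\tau_k$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $w=\E\chi_D$ and $\mu_k=\int w|y|^{2k-2}/\int_B|y|^{2k-2}$. Since $\int w=|B|$,
\begin{equation}\label{eq:mu}
\mu_k-1=\frac{2k+d-2}{|S^{d-1}|}\int(w-\chi_B)(|y|^{2k-2}-1)\,dy.
\end{equation}
As $0\le w\le1$, the integrand is non-negative and non-decreasing in $k$. Hence $\mu_1=1$ and $\mu_k\ge\mu_2=1+\varepsilon\ge1$ for $k\ge2$. It therefore suffices to prove $\bar\tau_k/\tau_k\ge(1+\mu_k)/2$.

We compute this ratio from the traces on $\nabla\cY_k$. The function $\sum_m|\nabla h_m|^2$ is rotation invariant and homogeneous, so it is a multiple of $|y|^{2k-2}$.

In cases (i) and (ii), Lemma~\ref{lem:trace} gives
\[
\sum_m\bra\nabla h_m,T_D\nabla h_m\ket\ge\sum_mJ(\alpha_k\chi_D\nabla h_m;\nabla h_m)\ge\alpha_k\sum_m\int_D|\nabla h_m|^2.
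\]
For $D=B$ equality holds by (\ref{eq:ball}). Taking expectations, we find $\bar\tau_k/\tau_k\ge\mu_k\ge(1+\mu_k)/2$.

It remains to treat case (iii) with $s=-1$. Then $\lambda>1$, so that $\alpha_j\ge1/\lambda\ge\alpha_k/2$ for all $j$. Let $D=b+B_\varrho$. For $h\in\cY_k$, the polynomial $h(\cdot+b)-h$ is harmonic and of degree less than $k$. Using (\ref{eq:ball}) for $B_\varrho$ and orthogonality,
\[
\bra\nabla h,T_D\nabla h\ket\ge\alpha_k\int_{B_\varrho}|\nabla h|^2+\frac{\alpha_k}2\Big(\int_D|\nabla h|^2-\int_{B_\varrho}|\nabla h|^2\Big).
\]
Hence $\bar\tau_k/\tau_k\ge(\E\varrho^{2k+d-2}+\mu_k)/2$. Finally, $\E\varrho^d=1$ and Jensen's inequality give $\E\varrho^{2k+d-2}\ge1$.
\end{proof}

\subsection{The Dipole Approximation}\label{sec:dipole}

In this subsection we allow $0\le\sigma\le\infty$. The endpoints correspond to $(s,\lambda)=(-1,1)$ and $(1,0)$. Since $F$ is monotone in $\lambda$, formula (\ref{eq:HS}) remains true there, with a supremum in place of the maximum.

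The matrix $A[B]$ is finite also for $\sigma=\infty$. Indeed, take $\eta\in C_c^\infty(B_R)$ equal to $1$ on $B$. The field $v_x=-\nabla(\eta\,\xi\cdot y)$ is admissible in (\ref{eq:A}) and gives a bound which does not depend on $\sigma$.

Let $\cS_1$ consist of the fields in $\cS$ which are constant on each ball $x+B$ and vanish elsewhere. We define $\Adip$ by
\[
s(\xi\cdot\Adip\xi-|\xi|^2)=\max_{p\in\cS_1}F(p).
\]
The maximum is attained at a unique point. For if $m\in\R^d\setminus\{0\}$, then $\chi_Bm$ is neither divergence-free nor a gradient in $B_R$. The bounds $\|\Gamma^0p\|\le\|Pp\|\le\|\Gamma^Np\|$ therefore give $c\|p\|^2\le\|Pp\|^2\le(1-c)\|p\|^2$ on $\cS_1$, for some $c>0$.

For a lattice, the maximizer is a function of $X$ alone, and so has the form $\chi^*m$, where $\chi^*$ is the indicator of $X+B$. The quadratic form $m\mapsto\|P(\chi^*m)\|^2$ has trace $\Var\chi^*=\phi(1-\phi)$. Under cubic or hexagonal symmetry it is scalar, and (\ref{eq:CM}) follows.

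\begin{lemma}\label{lem:gap}
For $0\le\sigma\le\infty$ the matrix $s(A[B]-\Adip)$ is positive definite.
\end{lemma}

\begin{proof}
It is non-negative by (\ref{eq:HS}). Suppose that its form vanishes at some $\xi\ne0$. Then the maximizer $p\in\cS_1$ maximizes $F$ among all fields supported in $X+B$. By (\ref{eq:FZ}),
\[
\lambda p_x+s\Gamma p_x=\xi+s(Zp)_x\qquad\mbox{on }B.
\]
The left side is constant by (\ref{eq:ball}). So $(Zp)_x$ is constant on $B$, and by analyticity on $B_R$. Lemma~\ref{lem:nonuniform} gives $F(p)=\bra p,\xi\ket=0$. This is impossible, because $F(\delta\chi^*\xi)>0$ for small $\delta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:balls}}

In view of Lemma~\ref{lem:gap} only (\ref{eq:main}) remains to be shown. Its constant does not depend on $\sigma$, so we may assume $0<\sigma<\infty$ and pass to the limit afterwards.

In Proposition~\ref{prop:comp}(a) choose $g_x=\sum_k(\tau_k/\bar\tau_k)E_x^{(k)}$. Then $\bar Tg_x=T_BE_x$, and Lemma~\ref{lem:tau} gives
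\begin{equation}\label{eq:gain}
\begin{split}
s\,\xi\cdot(A[D]-A[B])\xi&\ge\sum_{k\ge1}\Big(1-\frac{\tau_k}{\bar\tau_k}\Big)\tau_k\,\M\|E_x^{(k)}\|^2\\
&\ge\frac{\varepsilon}{2+\varepsilon}\sum_{k\ge2}\tau_k\,\M\|E_x^{(k)}\|^2.
\end{split}
\end{equation}
By (\ref{eq:ball}), $p^*$ is the orthogonal sum of the fields $p^{(k)}$ with $p_x^{(k)}=\alpha_k\chi_BE_x^{(k)}$. Moreover,
\[
\tau_k\,\M\|E_x^{(k)}\|^2=\M\bra E_x^{(k)},p_x^{(k)}\ket=(\lambda+s\gamma_k)\|p^{(k)}\|^2.
\]
Put $p'=p^*-p^{(1)}$. Since $p^{(1)}\in\cS_1$ and $p^*$ maximizes the quadratic functional $F$,
\begin{equation}\label{eq:loss}
s\,\xi\cdot(A[B]-\Adip)\xi\le F(p^*)-F(p^{(1)})=\lambda\|p'\|^2+s\|Pp'\|^2.
\end{equation}
Let $k\ge2$. If $s=1$, the right side of (\ref{eq:loss}) is at most $(\lambda+1)\|p'\|^2$, and $\lambda+\gamma_k\ge\frac2{d+2}(\lambda+1)$ because $\gamma_2=\frac2{d+2}$. If $s=-1$, it is at most $\lambda\|p'\|^2$, and $\lambda-\gamma_k\ge\lambda/2\ge\frac2{d+2}\lambda$. In both cases the last sum in (\ref{eq:gain}) is at least $\frac2{d+2}$ times the right side of (\ref{eq:loss}). This proves (\ref{eq:main}). \qed

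\subsection{Proof of Theorem \ref{thm:counter}}

Now $s=-1$ and $\lambda>1$. We remove a thin shell from $B$ and use the material to form a small flat spheroid just outside.

Recall that for an ellipsoid $\Sigma$ there is a depolarization matrix $N$ of trace one such that $\Gamma(\chi_\Sigma m)=Nm$ on $\Sigma$ for all $m\in\R^d$, see e.g.\ \cite{Mi}. For an oblate spheroid with unit axis $\nu$ it is $N_\nu=\ell I+(1-d\ell)\nu\otimes\nu$. The number $\ell$ depends only on the aspect ratio and takes all values in $(0,1/d)$.

Fix such an $\ell$ and a radius $\varrho\in(r,R)$. Let $\nu$ be uniformly distributed on the unit sphere. For small $\delta>0$ set $D=B'\cup\Sigma$. Here $B'$ is the ball about $0$ of volume $|B|-\delta$, and $\Sigma$ is the spheroid of volume $\delta$ with center $\varrho\nu$ and matrix $N_\nu$. Then $D\subset B_R$ is isotropic and $|D|=|B|$.

\medskip
\textit{Expansion of $T_D$}: Let $E\in\cH$ with $\|E\|=1$. All errors below are uniform in $E$ and $\nu$. Maximizing $J$ first over the polarization of $B'$ gives
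\[
\bra E,T_DE\ket=\bra E,T_{B'}E\ket+\max_{p\in L^2(\Sigma;\R^d)}\big\{J(p;e')+\bra\Gamma p,W_{B'}\Gamma p\ket\big\},
\]
where $e'=E+\Gamma W_{B'}E$. The sets $\Sigma$ and $B'$ stay a positive distance apart, so the kernel of $\Gamma$ is bounded between them. Hence the last term is $O(\delta)\|p\|^2$.

By (\ref{eq:ball}) and interior estimates, $\|(W_B-W_{B'})E\|=O(\sqrt\delta)$. Therefore $e'=e(\varrho\nu)+o(1)$ on $\Sigma$, where $e=E+\Gamma W_BE$. It follows that the maximum equals
\[
\delta\,e(\varrho\nu)\cdot(\lambda-N_\nu)^{-1}e(\varrho\nu)+o(\delta).
\]
Denote by $[\,\cdot\,]$ the mean value over $\partial B$. Again by (\ref{eq:ball}) and interior estimates,
\[
\bra E,(T_B-T_{B'})E\ket=\sum_k\alpha_k\int_{B\setminus B'}|E^{(k)}|^2=\delta\sum_k\alpha_k\big[|E^{(k)}|^2\big]+o(\delta).
\]
In particular $\|T_D-T_B\|=O(\delta)$. Proposition~\ref{prop:comp}(c) now gives
\begin{equation}\label{eq:Psi}
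\xi\cdot(A[B]-A[D])\xi\le\delta\,\Psi(\varrho,\ell)+o(\delta).
\end{equation}
Here, with $e_x=E_x+\Gamma W_BE_x$, $\beta_k=\M[|E_x^{(k)}|^2]$ and normalized surface measure $d\nu$,
\[
\Psi(\varrho,\ell)=\M\int e_x(\varrho\nu)\cdot(\lambda-N_\nu)^{-1}e_x(\varrho\nu)\,d\nu-\sum_k\alpha_k\beta_k.
\]
The $\beta_k$ are summable because $r<R$.

\medskip
\textit{Sign of $\Psi$}: By (\ref{eq:ball}), the boundary value of $e_x$ from outside $B$ is obtained by multiplying the tangential part of each $E_x^{(k)}$ by $\lambda\alpha_k$ and its normal part by $(\lambda-1)\alpha_k$. The normal part accounts for the fraction $\gamma_k$ of $[|E_x^{(k)}|^2]$. On every sphere about $0$, different degrees are orthogonal in their normal and tangential parts separately. By dominated convergence, as $\varrho\downarrow r$ the number $\Psi(\varrho,\ell)$ tends to
\[
\Theta(\ell)=\sum_k\beta_k\Big(\frac{\alpha_k^2\lambda^2(1-\gamma_k)}{\lambda-\ell}+\frac{\alpha_k^2(\lambda-1)^2\gamma_k}{\lambda-1+(d-1)\ell}-\alpha_k\Big).
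\]
We have $\Theta(0)=0$ and
\[
\Theta'(0)=\sum_k\beta_k\alpha_k^2(1-d\gamma_k).
\]
The term $k=1$ vanishes. Since $d\ge3$, we have $d\gamma_k>1$ for all $k\ge2$. By Lemma~\ref{lem:nonuniform}, $\beta_k>0$ for some $k\ge2$. Hence $\Theta'(0)<0$.

Choose $\ell$ with $\Theta(\ell)<0$, then $\varrho$ with $\Psi(\varrho,\ell)<0$, and finally $\delta$ so small that the right side of (\ref{eq:Psi}) is negative. \qed

\section{Concluding Remarks}\label{sec:remarks}

(i) Displacements which are uniformly distributed in a cube do not have the mean value property used for Theorem~\ref{thm:shake}. Theorem~\ref{thm:small} covers them at every concentration, but only for small amplitudes. We have not been able to prove the following.

\begin{conjecture}
Let $X$ be the uniformly translated lattice $\mathbb Z^d$, let $r<1/2$, and let $\omega$ be uniformly distributed in $[-1,1]^d$. Then $sA[B_r+t\omega]$ is non-decreasing for $0\le t<1/2-r$.
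\end{conjecture}

(ii) In Theorem~\ref{thm:balls}, isotropy cannot be weakened to the symmetry of the lattice. On the square lattice, the Vigdergauz inclusions attain the value (\ref{eq:CM}), see \cite{Mi}. By Lemma~\ref{lem:gap}, disks do not.

(iii) The perturbations have to be independent of the centers. A shaken lattice is itself an admissible process $X$, and the displacements which restore the lattice are isotropic and mutually independent. For $\sigma>1$ they lower the conductivity. Accordingly, our theorems do not determine which arrangement of centers is best. For equal disks forming a macroscopically isotropic medium, the hexagonal lattice is the natural candidate; see \cite{MR} for low concentrations.

\end{document}
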